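\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Birational equivalence of twisted flag varieties]{Birational and stably birational
equivalence\\ of twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study birational cancellation for the varieties of parabolic subgroups of an absolutely
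simple algebraic group over an arbitrary field. Suppose that two such varieties have the same
dimension and are stably birational for all groups of a given Dynkin type. We prove that they
are birational for all these groups, and we describe all such pairs in terms of Tits indices.
This extends results of Krashen and Florence from inner type $A$ to all types.

In types $G_2$ and $E_6$ we also solve the cancellation problem for every individual group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc G$ be an absolutely simple adjoint group over a field $K$. The absolute Galois group of
$K$ acts on the Dynkin diagram $\Delta$ of $\mc G$. If $\Gamma \subset \mathrm{Aut}(\Delta)$ is
the image of this action, we say that $\mc G$ has type $(\Delta,\Gamma)$. Every $\Gamma$-stable
subset $S \subset \Delta$ determines a twisted flag variety $X_S$ over $K$. It parametrizes the
parabolic subgroups whose Levi factors have $\Delta \setminus S$ as simple roots.

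These varieties are well understood up to stable birational equivalence, see \cite{KeRe}.
The variety $X_S$ has a $K$-point if and only if $S$ consists of distinguished (circled) vertices
of the Tits index of $\mc G$, and in that case it is rational. Hence $X_S$ and $X_{S'}$ are stably
birational if and only if each has a point over the function field of the other.

Much less is known about birational equivalence. The cancellation problem asks whether stably
birational twisted flag varieties of the same dimension are birational. For the Severi--Brauer
varieties of two algebras this is Amitsur's conjecture \cite{Ami}, which Koll\'ar proved when the
index is not a prime power \cite{Kol}. We consider the problem for two flag varieties of the same
group. Here the known results concern $\mc G = \mathrm{PGL}_1 (A)$, with $A$ central simple of
degree $n$. Krashen \cite{Kra} showed that $X_s$ is birational to $X_{n-s}$, and Florence
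\cite{Flo} showed that $X_s$ is birational to the product of $X_{\gcd (s,n)}$ with an affine
space. We are not aware of a general result of this kind in the other types.

Call a subset of $\Delta$ \emph{admissible} if it is the set of distinguished vertices of some
group of type $(\Delta,\Gamma)$, over some field. The admissible sets are listed in
\cite[Table II]{Tit}. Let $\overline S$ be the intersection of all admissible sets that
contain $S$. Our main result is:

\begin{thmintro}\label{thm:A}
Let $S,S' \subset \Delta$ be $\Gamma$-stable subsets with $\dim X_S = \dim X_{S'}$.
The following are equivalent:
\begin{itemize}
\item $\overline S = \overline{S'}$;
\item $X_S$ and $X_{S'}$ are stably birational, for every group of type $(\Delta,\Gamma)$
over every field;
\item $X_S$ and $X_{S'}$ are birational, for every group of type $(\Delta,\Gamma)$
over every field.
\end{itemize}
\end{thmintro}

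The equivalence of the first two conditions follows from the facts recalled above. The new point
is that they imply the third. For example, the two twisted Cayley planes $X_1$ and $X_6$ of a
group of inner type $E_6$ are birational. More generally, $X_S$ and $X_{S'}$ are birational
whenever the corresponding Levi subgroups are geometrically conjugate (Corollary \ref{cor:levi}).
The theorem also covers many pairs with non-conjugate Levi subgroups. Among them are the two
20-dimensional varieties $X_2$ and $X_3$ in type $F_4$, and the two 104-dimensional varieties
$X_5$ and $X_{2,3}$ in type $E_8$.

For a special group there can be more stable equivalences than those in Theorem \ref{thm:A}.
In two types we can cancel these as well:

\begin{thmintro}\label{thm:B}
Let $\mc G$ be a group of type $G_2$ or $E_6$, inner or outer, over any field. Two twisted flag
varieties of $\mc G$ are birational if and only if they are stably birational and have the
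same dimension.
\end{thmintro}

We do not prove the analogue of Theorem \ref{thm:B} in all types, and we do not compare flag
varieties of different groups. In particular we obtain no new cases of Amitsur's conjecture.

In Section \ref{sec:linear} we state a more precise version of Theorem \ref{thm:A}, which allows
different dimensions, and we prove the cancellation lemmas on which it rests. They develop the
method of linear sections that Krashen applied to the matrices of a given rank in
\cite[\S 3]{Kra}. The classical groups are treated in Section \ref{sec:classical} and the
exceptional groups in Section \ref{sec:exceptional}.

\section{Linear sections}
\label{sec:linear}

Varieties are geometrically integral and quasi-projective, and birational maps are defined over
the ground field. We number the vertices of $\Delta$ as in \cite{Bou}, and we write $X_{i,j}$ for
$X_{\{i,j\}}$. The fundamental weight attached to $\alpha \in \Delta$ is $\varpi_\alpha$.

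For $K$-varieties $X$ and $Y$ we write $X \sim Y$ if they are birational, and
\[
X \succeq Y \quad \text{if} \quad X \sim Y \times \PP^r \text{ for some } r \geq 0 .
\]
This relation is transitive, and it is preserved by Weil restriction along finite separable field
extensions. If $X$ and $Y$ dominate the same variety and their generic fibres satisfy
$X_\eta \succeq Y_\eta$, then $X \succeq Y$. Moreover
\begin{equation}\label{eq:base}
X \succeq M, \quad Y \succeq M, \quad \dim X \geq \dim Y \quad \Longrightarrow \quad X \succeq Y .
\end{equation}

We use the following standard facts \cite[\S 20--21]{Bor}. A twisted flag variety with a rational
point is rational. For $S \subset S'$ there is a projection $X_{S'} \to X_S$. Its fibre over a
parabolic subgroup $\mc P$, defined over an extension $F$ of $K$, is the flag variety of type
$S' \setminus S$ of a Levi $F$-subgroup of $\mc P$. This fibre has an $F$-point as soon as
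$X_{S'}$ has one, because $\mc P$ contains a minimal parabolic $F$-subgroup.

\begin{lem}\label{lem:tower}
Let $S \subset S'$ be $\Gamma$-stable. If $X_{S'}$ has a point over $K(X_S)$, then
$X_{S'} \succeq X_S$. This holds in particular when $S' \subset \overline S$.
\end{lem}
\begin{proof}
The generic fibre of $X_{S'} \to X_S$ has a rational point, so it is rational. As $K$ is
algebraically closed in $K(X_S)$, the group $\mc G$ still has type $(\Delta,\Gamma)$ over
$K(X_S)$. Its distinguished vertices over that field form an admissible set containing $S$,
and hence containing $\overline S$.
\end{proof}

Most of the paper is devoted to the proof of the next result.

\begin{thm}\label{thm:main}
Let $\mc G$ be a $K$-group of type $(\Delta,\Gamma)$. Let $S,S' \subset \Delta$ be
$\Gamma$-stable, with $\overline S = \overline{S'}$ and $\dim X_S \geq \dim X_{S'}$.
Then $X_S \succeq X_{S'}$, except possibly in the following cases:
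\begin{itemize}
\item type ${}^1 E_6$, with $S = \{4\}$ and $S' = \{2\}$;
\item type $E_7$, with $S = \{4\}$ and $S' = \{3\}$ or $S' = \{1,3\}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Theorem \ref{thm:main}]
In the three excluded cases the pairs of dimensions are $(29,21)$, $(53,47)$ and $(53,48)$.
So the first condition of Theorem \ref{thm:A} implies the third, and the third clearly implies
the second. By the Lang--Nishimura lemma, stably birational smooth projective varieties have
points over the same fields. Hence the second condition implies that an admissible set contains
$S$ if and only if it contains $S'$.
\end{proof}

By a \emph{block} we mean the collection of all $\Gamma$-stable sets $S$ with a given
$\overline S$. A \emph{base} of a block is a $K$-variety $M$ such that $X_S \succeq M$ for all
$S$ in the block. By Lemma \ref{lem:tower} it suffices to check this for the minimal members of
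the block. By \eqref{eq:base}, Theorem \ref{thm:main} holds for every block that has a base.
The proof has three parts:
\begin{itemize}
\item Cancellation for varieties with two fibrations by linear spaces.
\item Construction of bases for classical groups, by reduction to Grassmannians.
\item Comparison of the minimal members of each block for exceptional groups.
\end{itemize}
Over a finite field $\mc G$ is quasi-split and every $X_S$ is rational, so Theorems
\ref{thm:main} and \ref{thm:B} hold. \emph{From now on $K$ is infinite.}

\begin{lem}\label{lem:special}
Let $X,Y$ be $K$-varieties and let $H$ be an affine space over $K$. If $X \succeq Y$ over
$K(H)$, then $X \succeq Y$ over $K$.
\end{lem}
\begin{proof}
A birational map over $K(H)$ extends to an isomorphism, over $H$, between nonempty open subsets
$U \subset X \times H$ and $U' \subset Y \times \PP^r \times H$. The image of $U$ in $H$ is open,
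so it contains a $K$-point. The fibres of $U$ and $U'$ over this point are isomorphic nonempty
open subsets of $X$ and of $Y \times \PP^r$.
\end{proof}

Fix $e \geq 1$ and let $\Gr$ be the Grassmannian of $(e-1)$-planes in $\PP^N_K$. For a linear
subspace $\Lambda$ of $\PP^N$, let $\Gr (\Lambda)$ be the variety of $(e-1)$-planes contained in
$\Lambda$. Let $\phi : Z \to \Gr$ be a morphism of $K$-varieties. We call a dominant rational map
$f : Z \dashrightarrow X$ \emph{linear of level} $a$ if $\phi$ maps its generic fibre birationally
onto $\Gr (\Lambda)$, for a linear subspace $\Lambda \subset \PP^N_{K(X)}$ of dimension $e-1+a$.
Since $\Lambda$ is the span of the planes coming from the fibre, this can be checked over an
algebraic closure of $K(X)$. For $e = 1$ it means that $\phi : Z \to \PP^N$ maps the generic fibre
birationally onto a linear subspace of dimension $a$.

\begin{lem}\label{lem:linear}
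Suppose that $f : Z \dashrightarrow X$ and $g : Z \dashrightarrow Y$ are linear of the same
level $a$, with respect to the same $\phi$. Then $X \sim Y$.
\end{lem}
\begin{proof}
Let $H$ be the affine space of $a$-tuples of linear forms on $\PP^N$, and put
\[
I = \{ (z,h) \in Z \times H : h_1, \ldots, h_a \text{ vanish on the plane } \phi (z) \} .
\]
This is a vector bundle over $Z$, so it is integral. Let $\Lambda$ be the subspace attached to
$f$. The generic fibre of $I \dashrightarrow X$ is birational, compatibly with the maps to $H$,
to the analogous vector bundle $I' \subset \Gr (\Lambda) \times H_{K(X)}$ over $\Gr (\Lambda)$.

Consider the nonempty open subset of $H_{K(X)}$ where $h_1,\ldots,h_a$ are linearly independent
on $\Lambda$. Such forms cut out exactly one $(e-1)$-plane in $\Lambda$, so $I' \to H_{K(X)}$ is
an isomorphism over this subset. Therefore $I$ is birational to $X \times H$ over $H$. For the
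same reason $I$ is birational to $Y \times H$ over $H$. Now apply Lemma \ref{lem:special}.
\end{proof}

In the next two lemmas $\mc G$ is of inner type, that is, $\Gamma = 1$. Then $\mc G$ and the
varieties $X_S$ are obtained from the split adjoint group $\mc G_0$ and its flag varieties by
twisting with a $\mc G_0$-torsor. All $\mc G_0$-equivariant morphisms and line bundles can be
twisted as well. In particular, suppose that $\lambda = \sum_{\alpha \in S} \varpi_\alpha$ lies
in the root lattice. Then the associated line bundle $\mc O (\lambda)$ on $X_S$ is defined over
$K$. It is very ample \cite[II.8.5]{Jan}.

For type $A$ the following lemma is Krashen's theorem.

\begin{lem}\label{lem:opposite}
Let $\mc G$ be of inner type and let $\alpha \in \Delta$ have coefficient $1$ in the highest root.
Let $\alpha'$ be its image under the opposition involution. Then $X_\alpha \sim X_{\alpha'}$.
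\end{lem}
\begin{proof}
Let $\mc P^{\pm} = \mc L \mc U^{\pm}$ be the opposite parabolic subgroups of $\mc G_0$ defined by
the fundamental coweight $\varpi_\alpha^\vee$. Put $z = d \varpi_\alpha^\vee (1) \in \mf g_0 =
\mathrm{Lie}(\mc G_0)$. We have equivariant morphisms
\[
\mc G_0 / \mc L \to \mc G_0 / \mc P^{\pm} \qquad \text{and} \qquad
\phi : \mc G_0 / \mc L \to \mf g_0, \quad g \mc L \mapsto \Ad (g) z .
\]
Every root $\gamma$ of $\mc U^{\pm}$ satisfies $\langle \gamma, \varpi_\alpha^\vee \rangle = \pm 1$.
Hence $\mc U^{\pm}$ is commutative, and it acts trivially on its own Lie algebra. Let $x_\gamma$
be a parametrization of the root group of $\gamma$ and put $e_\gamma = d x_\gamma (1)$. In every
characteristic we find
\[
\Ad \Big( \prod\nolimits_\gamma x_\gamma (t_\gamma) \Big) z =
z \mp \sum\nolimits_\gamma t_\gamma e_\gamma ,
\]
where $\gamma$ runs over the roots of $\mc U^{\pm}$. So $\phi$ maps each geometric fibre of either
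projection isomorphically onto an affine subspace of $\mf g_0$, of dimension $\dim \mc U^+$.

Twisting yields a variety $Z$ with morphisms to $X_\alpha$, to $X_{\alpha'}$ and to the affine
space $\mathrm{Lie}(\mc G)$, which we embed in its projective closure. The first two morphisms
are linear of the same level, so Lemma \ref{lem:linear} applies with $e = 1$.
\end{proof}

By a \emph{chain of length $a$ starting at $\alpha$} we mean a subdiagram of $\Delta$ of type
$A_a$ which has $\alpha$ as an end vertex.

\begin{lem}\label{lem:chain}
Let $\mc G$ be of inner type. Let $R \subset \Delta$, let $\alpha,\beta \in \Delta \setminus R$ be
distinct and let $a \geq 1$. Suppose that:
\begin{enumerate}[(i)]
\item the connected component of $\beta$ in $\Delta \setminus (R \cup \{\alpha\})$ is a chain of
length $a$ starting at $\beta$;
\item $\Delta \setminus (R \cup \{\beta\})$ contains a chain $J$ of length $a$ starting at $\alpha$;
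\item $\lambda = \varpi_\alpha + \varpi_\beta + \sum_{\rho \in R} \varpi_\rho$ lies in the
root lattice;
\item $\mc G$ splits over the function field $F$ of $X_{R \cup \{\beta\}}$.
\end{enumerate}
Then $X_{R \cup \{\alpha\}} \succeq X_{R \cup \{\beta\}}$.
\end{lem}
\begin{proof}
Put $Z = X_{R \cup \{\alpha,\beta\}}$. By (iii), $\mc O (\lambda)$ defines an embedding
$\phi : Z \to \PP^N$ over $K$. By (i) the geometric fibres of $Z \to X_{R \cup \{\alpha\}}$ are
projective spaces of dimension $a$, on which $\mc O (\lambda)$ restricts to $\mc O (1)$.
So this map is linear of level $a$.

By (iv) the generic fibre of $Z \to X_{R \cup \{\beta\}}$ is $\mc L / \mc Q$. Here $\mc L$ is a
split reductive $F$-group with simple roots $\Delta \setminus (R \cup \{\beta\})$, and $\mc Q$ is
its standard maximal parabolic subgroup attached to $\alpha$. Let $\mc U$ be the unipotent radical
of the opposite parabolic subgroup, which we identify with the open cell of $\mc L / \mc Q$.
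Let $\mc L_J \subset \mc L$ be the standard Levi subgroup with simple roots $J$, and put
$\mc U' = \mc U \cap \mc L_J$. As a variety, $\mc U$ is the product of its root groups in any
order. Hence multiplication gives an isomorphism $U'' \times \mc U' \to \mc U$, where
$U'' \cong \Aff^r_F$ is a product of the root groups of $\mc U$ that do not lie in $\mc U'$.
The projection onto $U''$ defines a dominant rational map
\[
g : Z \dashrightarrow X_{R \cup \{\beta\}} \times \Aff^r .
\]
Its fibres are $\mc L$-translates of $\mc U'$, which is the open cell of
$\mc L_J / (\mc L_J \cap \mc Q)$. By (ii) the latter variety is a projective space of dimension
$a$, and $\mc O (\lambda)$ restricts to $\mc O (1)$ on it and on its translates. Thus $g$ is also
linear of level $a$. Lemma \ref{lem:linear} shows that
$X_{R \cup \{\alpha\}} \sim X_{R \cup \{\beta\}} \times \Aff^r$.
\end{proof}

\section{Classical groups}
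\label{sec:classical}

Let $B_0$ be a central simple $K$-algebra of degree $e$. The reduced dimension of a right
$B_0$-module $V$ is $\dim_K (V) / e$. Let $\Gr (s,V)$ be the variety of submodules of reduced
dimension $s$, where $s$ lies between $0$ and the reduced dimension of $V$. Over a splitting field,
Morita equivalence identifies it with an ordinary Grassmannian. It has a point over an extension
$F$ if and only if $\ind (B_0 \otimes F)$ divides $s$, and then it is rational over $F$.

If $V$ has reduced dimension $n$, then $B = \End_{B_0}(V)$ has degree $n$. For
$S \subset \{1,\ldots,n-1\}$, the flag variety $X_S (B)$ of $\mathrm{PGL}_1 (B)$ parametrizes the
flags of submodules of $V$ whose reduced dimensions are the elements of $S$. The next lemma is a
variant of Florence's theorem \cite{Flo}. We include a proof of the form that we need.

\begin{lem}\label{lem:A}
Let $B$ be Brauer equivalent to $B_0$, of degree $n$ divisible by $e$. Let
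$S \subset \{1,\ldots,n-1\}$ and put $d = \gcd (S \cup \{e\})$. Then $X_S (B) \succeq \Gr (d,B_0)$.
\end{lem}
\begin{proof}
We take $V = B_0^{n/e}$. If $d = e$, then $X_S (B)$ is rational and $\Gr (d,B_0)$ is a point.
So we assume that $d < e$.

First let $S = \{s\}$. Put $c = n-s$, so that $\gcd (c,e) = d$. Let $u$ be the integer with
$0 < u < e/d$ and $uc \equiv -d \pmod e$. We may assume that $ud \leq s$. Indeed, if $ud > s$ we
replace $s$ by $n-s$, which is allowed by Lemma \ref{lem:opposite}. That replaces $ud$ by
$e - ud < e - s \leq n - s$.

Put $v = (uc+d)/e$ and $H = \Hom_{B_0}(B_0^v,V)^u$. Consider
\[
I = \{ (h,N,T) \in H \times \Gr (s,V) \times \Gr (d,B_0^v) : h_i (T) \subset N
\text{ for all } i \} .
\]
This is a vector bundle over $\Gr (s,V) \times \Gr (d,B_0^v)$, so it is integral.

On a nonempty open subset of $H \times \Gr (s,V)$, the map $B_0^v \to (V/N)^u$ induced by $h$ is
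surjective. Its kernel then has reduced dimension $ve - uc = d$, so it must equal $T$.
Hence $I \to H \times \Gr (s,V)$ is birational.

On a nonempty open subset of $H \times \Gr (d,B_0^v)$, the map $T^u \to V$ induced by $h$ is
injective. Hence the generic fibre of $I \to H \times \Gr (d,B_0^v)$ is
\[
\Gr \big( s - ud, V / {\textstyle \sum_i} h_i (T) \big) .
\]
Over the function field of $H \times \Gr (d,B_0^v)$ the index of $B_0$ divides $d$, and $d$
divides $s - ud \geq 0$. So this fibre is rational. Lemma \ref{lem:special} now gives
$\Gr (s,V) \succeq \Gr (d,B_0^v)$.

The submodules $T \subset B_0^v$ which project injectively to the first summand are the graphs of
homomorphisms from a submodule of $B_0$ to $B_0^{v-1}$. They form an open subset of
$\Gr (d,B_0^v)$ which is a vector bundle over $\Gr (d,B_0)$. Thus
$\Gr (d,B_0^v) \succeq \Gr (d,B_0)$, which settles the case $|S| = 1$.

For $|S| > 1$ we use induction on $|S|$, over all infinite fields at once. Put $s = \max S$ and
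$g = \gcd S < s$. The generic fibre of $X_S (B) \to X_s (B)$ is $X_{S \setminus \{s\}}(B')$, for
an algebra $B'$ of degree $s$. We apply the induction hypothesis with $B'$ in the roles of both
$B$ and $B_0$. It gives $X_{S \setminus \{s\}}(B') \succeq X_g (B')$, so
$X_S (B) \succeq X_{g,s}(B)$. Over the function field of $X_g (B)$ the index of $B$ divides $g$,
and therefore it divides $s$. By Lemma \ref{lem:tower} $X_{g,s}(B) \succeq X_g (B)$. Finally
$X_g (B) \succeq \Gr (d,B_0)$ by the first case.
\end{proof}

\begin{prop}\label{prop:classical}
In the types ${}^1 A_n$, ${}^2 A_n$, $B_n$, $C_n$, ${}^1 D_n$ and ${}^2 D_n$ every block has a
base. Hence Theorem \ref{thm:main} holds for these types.
\end{prop}
\begin{proof}
In type ${}^1 A_n$ the admissible sets are $\{d,2d,\ldots,n+1-d\}$, where $d$ divides $n+1$.
So the block of $S$ is determined by $\gcd (S \cup \{n+1\})$, and Lemma \ref{lem:A} with
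$B_0 = B$ provides a base.

In the other types $\mc G$ comes from a central simple algebra $A$ with an involution or a
quadratic pair, or in type $B_n$ from a quadratic form \cite[\S 26]{KMRT}. In type $B_n$ we let
$A$ be the endomorphism algebra of the quadratic space. The centre of $A$ is $K$, except in type
${}^2 A_n$, where it is a separable quadratic extension of $K$. The index of $A$ divides
\[
m = \begin{cases}
n+1 & \text{in type } {}^2 A_n, \\
1 & \text{in type } B_n, \\
\text{the largest power of 2 dividing } 2n & \text{in types } C_n, {}^1 D_n, {}^2 D_n .
\end{cases}
\]
For a $\Gamma$-orbit $o \subset \Delta$, the variety $X_o$ parametrizes isotropic right ideals of
$A$ of a fixed reduced dimension, which we call the \emph{size} of $o$. The size is the smallest
label in $o$, with one exception: in type ${}^1 D_n$ both $\{n-1\}$ and $\{n\}$ have size $n$.

By \cite[Table II]{Tit} the admissible sets are $\emptyset$, $\Delta$ and the sets that consist of
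one orbit of each of the sizes $d,2d,\ldots,rd$. Here $d$ divides $m$, and $d \neq 1$ in type $C_n$.

Let $S$ be nonempty and $\Gamma$-stable. Let $d(S)$ be the greatest common divisor of $m$ and the
sizes of the orbits in $S$. We call $S$ \emph{special} in the following cases:
\begin{itemize}
\item the type is $C_n$ and $d(S) = 1$;
\item the type is ${}^1 D_n$, and $S$ contains both $n-1$ and $n$;
\item the type is ${}^1 D_n$, $S$ contains one of $n-1$ and $n$, and $d(S) = 1$.
\end{itemize}
The list of admissible sets shows that in types $C_n$ and ${}^1 D_n$ the special sets form the
block with $\overline S = \Delta$. A non-special $S$ contains a unique orbit $o(S)$ of maximal
size. Then $\overline S$ is the admissible set with $d = d(S)$ whose orbit of maximal size is
$o(S)$. Thus $o(S)$ and $d(S)$ depend only on the block of $S$.\\

\textbf{Non-special blocks.}
Let $s$ be the size of $o = o(S)$ and put $F = K(X_o)$. The endomorphism algebra $B$ of the
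tautological isotropic ideal over $F$ has degree $s$ and is Brauer equivalent to $A \otimes_K F$.
Its index divides $e = \gcd (s,m)$. Let $B_0$ be the algebra of degree $e$ in its Brauer class.
The generic fibre of $X_S \to X_o$ parametrizes flags of submodules of the tautological ideal. So
it is $X_{S_0}(B)$, where $S_0$ is the set of sizes of the orbits in $S \setminus o$. In type
${}^2 A_n$ it is the Weil restriction of that variety to $F$. By Lemma \ref{lem:A}
\[
X_{S_0}(B) \succeq \Gr (d(S),B_0) .
\]
Let $M$ be a $K$-variety with the same function field as $\Gr (d(S),B_0)$, or as its Weil
restriction in type ${}^2 A_n$. Then $X_S \succeq M$, and $M$ depends only on the block.\\

\textbf{The special block in type $C_n$.}
Its minimal members are the sets $\{s\}$ with $s$ odd. Let $B_0$ be the algebra of degree $m$ in
the Brauer class of $A$. We show that $M = \Gr (1,B_0)$ is a base. By Lemma \ref{lem:A}
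$X_1 \succeq M$.

Let $s$ be odd with $1 < s < n$. We apply Lemma \ref{lem:chain} with $R = \emptyset$,
$\alpha = s$ and $\beta = 1$. The two chains are $(1,\ldots,s-1)$ and $(s,s-1,\ldots,2)$. The
weight $\varpi_1 + \varpi_s$ lies in the root lattice because $s$ is odd, and $\mc G$ splits
over $K(X_1)$. Hence $X_s \succeq X_1 \succeq M$.

Finally let $s = n$ be odd. Then $m = 2$ and $A = \End_{B_0}(V)$ with $V = B_0^n$. Choose a
submodule $V' \subset V$ of reduced dimension $n+1$. Let $Z$ be the preimage of
$\Gr (1,V') \subset \Gr (1,V) = X_1$ under $X_{1,n} \to X_1$. It is a bundle of twisted Lagrangian
Grassmannians over $\Gr (1,V')$, so it is integral. As $A$ splits over the function field of
$\Gr (1,V')$, the generic fibre is rational. With Lemma \ref{lem:A} we get
$Z \succeq \Gr (1,V') \succeq M$.

Over an algebraic closure of $K$ we regard $V$ as a symplectic space of dimension $2n$. The
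symplectic group is transitive on $\PP (V)$. By a dimension count, a general Lagrangian subspace
meets a given $n$-dimensional subspace of $V'$ trivially. It therefore meets $V'$ in exactly one
line. So $Z \to X_n$ is birational, and $X_n \succeq M$.\\

\textbf{The special block in type ${}^1 D_n$.}
If $n$ is odd, the minimal members are $\{n-1\}$ and $\{n\}$. Lemma \ref{lem:opposite} gives
$X_{n-1} \sim X_n$, so $X_n$ is a base.

Let $n$ be even. We show that $X_{n-1,n}$ is a base. By symmetry it suffices to consider a special
$S$ that contains $n$. Define $B$ and $B_0$ over $K(X_n)$ as for the non-special blocks. The
generic fibres of $X_S$ and $X_{n-1,n}$ over $X_n$ are $X_{S \setminus \{n\}}(B)$ and
$X_{n-1}(B)$. The set $S \setminus \{n\}$ contains an odd number, $n-1$ is odd and the degree of
$B_0$ is a power of 2. By Lemma \ref{lem:A} both fibres are $\succeq \Gr (1,B_0)$. The first has
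dimension at least $n-1$ and the second has dimension $n-1$. By \eqref{eq:base} we conclude that
$X_S \succeq X_{n-1,n}$.
\end{proof}

\section{Exceptional groups}
\label{sec:exceptional}

In type $E_n$ the vertices are numbered as
\[
\begin{array}{ccccccccccc}
 & & & & 2 \\
 & & & & | \\
1 & - & 3 & - & 4 & - & 5 & - & \cdots & - & n
\end{array}
\]
and in type $F_4$ the vertices 1 and 2 are the long simple roots. We need one more application of
Lemma \ref{lem:linear}, this time with planes instead of points.

\begin{lem}\label{lem:E6}
In type ${}^1 E_6$ we have $X_3 \sim X_5$.
\end{lem}
\begin{proof}
The weight $\varpi_2$ is the highest root, so it defines an embedding $X_2 \subset \PP^N$ over
$K$. The connected component of 2 in $\Delta \setminus \{3,5\}$ is the chain $(2,4)$. Hence each
geometric fibre of $X_{2,3,5} \to X_{3,5}$ maps isomorphically onto a plane in
$X_2 \subset \PP^N$. This defines a $K$-morphism $\phi$ from $Z = X_{3,5}$ to the Grassmannian of
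planes in $\PP^N$.

The connected component of 2 in $\Delta \setminus \{3\}$ is the chain $(2,4,5,6)$. So for a
geometric point $x$ of $X_3$, the fibre of $X_{2,3} \to X_3$ over $x$ maps isomorphically onto a
linear subspace $\Lambda_x$ of dimension 4. For the $A_4$-factor of the Levi subgroup, the
vertices $2,4,5,6$ correspond to the points, lines, planes and hyperplanes of $\Lambda_x$.
Therefore $\phi$ maps the fibre of $Z \to X_3$ over $x$ isomorphically onto the variety of all
planes in $\Lambda_x$. In other words, $Z \to X_3$ is linear of level 2, with $e = 3$.

The same argument with the chain $(2,4,3,1)$ shows that $Z \to X_5$ is linear of level 2.
Now apply Lemma \ref{lem:linear}.
\end{proof}

\begin{prop}\label{prop:exceptional}
Theorem \ref{thm:main} holds in the types ${}^3 D_4$, ${}^6 D_4$, $G_2$, $F_4$, ${}^1 E_6$,
${}^2 E_6$, $E_7$ and $E_8$.
\end{prop}
\begin{proof}
By \cite[Table II]{Tit} the admissible sets other than $\emptyset$ and $\Delta$ are:
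\[
\begin{array}{l|l}
{}^3 D_4, {}^6 D_4 & \{2\} \\
G_2 & \text{none} \\
F_4 & \{4\} \\
{}^1 E_6 & \{1,6\}, \{2,4\} \\
{}^2 E_6 & \{2\}, \{1,6\}, \{2,4\}, \{1,2,6\} \\
E_7 & \{1\}, \{6\}, \{7\}, \{1,6\}, \{1,6,7\}, \{1,3,4,6\} \\
E_8 & \{1\}, \{8\}, \{1,8\}, \{7,8\}, \{1,6,7,8\}
\end{array}
\]
If a block has only one minimal member $S$, then $X_S$ is a base. The remaining blocks are:
\[
\begin{array}{l|l|l}
\text{type} & \overline S & \text{minimal members} \\ \hline
G_2 & \Delta & \{1\}, \{2\} \\
F_4 & \Delta & \{1\}, \{2\}, \{3\} \\
{}^1 E_6 & \{1,6\} & \{1\}, \{6\} \\
 & \{2,4\} & \{2\}, \{4\} \\
 & \Delta & \{3\}, \{5\}, \{1,2\}, \{1,4\}, \{2,6\}, \{4,6\} \\
{}^2 E_6 & \Delta & \{3,5\}, \{1,4,6\} \\
E_7 & \{1,6,7\} & \{1,7\}, \{6,7\} \\
 & \{1,3,4,6\} & \{3\}, \{4\} \\
 & \Delta & \{2\}, \{5\}, \{3,7\}, \{4,7\} \\
E_8 & \{1,6,7,8\} & \{6\}, \{1,7\} \\
 & \Delta & \{2\}, \{3\}, \{4\}, \{5\}
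\end{array}
\]
We apply Lemma \ref{lem:chain} to the following data.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc|l|l|l}
\text{type} & R & \alpha & \beta & \text{chain in (i)} & \text{chain in (ii)} &
\text{conclusion} \\ \hline
G_2 & \emptyset & 2 & 1 & (1) & (2) & X_2 \succeq X_1 \\
F_4 & \emptyset & 2 & 1 & (1) & (2) & X_2 \succeq X_1 \\
 & \emptyset & 3 & 1 & (1,2) & (3,4) & X_3 \succeq X_1 \\
{}^1 E_6 & \{1\} & 2 & 3 & (3,4,5,6) & (2,4,5,6) & X_{1,2} \succeq X_{1,3} \\
 & \{1\} & 4 & 3 & (3) & (4) & X_{1,4} \succeq X_{1,3} \\
E_7 & \emptyset & 5 & 2 & (2,4,3,1) & (5,4,3,1) & X_5 \succeq X_2 \\
 & \{7\} & 3 & 2 & (2,4,5,6) & (3,4,5,6) & X_{3,7} \succeq X_{2,7} \\
 & \{7\} & 4 & 2 & (2) & (4) & X_{4,7} \succeq X_{2,7} \\
E_8 & \emptyset & 3 & 2 & (2,4,5,6,7,8) & (3,4,5,6,7,8) & X_3 \succeq X_2 \\
 & \emptyset & 4 & 2 & (2) & (4) & X_4 \succeq X_2 \\
 & \emptyset & 5 & 2 & (2,4,3,1) & (5,4,3,1) & X_5 \succeq X_2
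\end{array}
\end{equation}
In every row $\Delta$ is the only admissible set containing $R \cup \{\beta\}$, so condition (iv)
holds. Condition (iii) is automatic in types $G_2$, $F_4$ and $E_8$. In type $E_6$ it holds
because $\varpi_2$, $\varpi_4$ and $\varpi_1 + \varpi_3$ lie in the root lattice. In type $E_7$
it holds because the root lattice has index 2 in the weight lattice, and the fundamental weights
outside it are $\varpi_2$, $\varpi_5$ and $\varpi_7$. Below we use Lemma \ref{lem:tower} without
further mention.\\

\textbf{Types $G_2$ and $F_4$.} By \eqref{eq:table}, $X_1$ is a base of the block of $\Delta$.\\

\textbf{Type ${}^1 E_6$.}
Lemma \ref{lem:opposite} gives $X_1 \sim X_6$, so $X_1$ is a base of the block of $\{1,6\}$.
By \eqref{eq:table}, $X_{1,2}$ and $X_{1,4}$ are $\succeq X_{1,3} \succeq X_3$. By the symmetry of
the diagram, $X_{2,6}$ and $X_{4,6}$ are $\succeq X_5$. Lemma \ref{lem:E6} then shows that $X_3$
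is a base of the block of $\Delta$.

The block of $\{2,4\}$ has three members, and $X_{2,4} \succeq X_2$, $X_{2,4} \succeq X_4$.
The remaining pair is excluded in the theorem.\\

\textbf{Type ${}^2 E_6$.}
Over $F = K(X_4)$, the adjoint group of the Levi subgroup has a factor with simple roots
$\{1,3\} \cup \{5,6\}$. It is the Weil restriction of $\mathrm{PGL}_1 (B)$, for an algebra $B$ of
degree 3 over a separable quadratic extension of $F$. The generic fibres of $X_{1,4,6}$ and
$X_{3,4,5}$ over $X_4$ are the Weil restrictions of $X_1 (B)$ and $X_2 (B)$. These are birational
by Lemma \ref{lem:opposite}. Hence $X_{1,4,6} \sim X_{3,4,5} \succeq X_{3,5}$, and $X_{3,5}$ is a
base of the block of $\Delta$.\\

\textbf{Type $E_7$.}
The generic fibres of $X_{1,7}$ and $X_{6,7}$ over $X_7$ are the varieties $X_1$ and $X_6$ of a
group of type ${}^1 E_6$. By Lemma \ref{lem:opposite} $X_{1,7} \sim X_{6,7}$, which settles the
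block of $\{1,6,7\}$. By \eqref{eq:table}, $X_2$ is a base of the block of $\Delta$.

In the block of $\{1,3,4,6\}$, the varieties $X_3$, $X_{1,3}$ and $X_4$ have dimensions 47, 48 and
53. Every other member $S$ contains $\{1,4\}$, $\{3,4\}$, $\{3,6\}$ or $\{4,6\}$. These four sets
give dimensions 55, 55, 55 and 57, so $\dim X_S \geq \dim X_{3,4}$. We have $X_S \succeq X_3$ or
$X_S \succeq X_4$, while $X_{3,4}$ satisfies both relations. By \eqref{eq:base}
$X_S \succeq X_{3,4}$. Again by \eqref{eq:base}, $X_{3,4} \succeq X_{1,3} \succeq X_3$. Together
with $X_{3,4} \succeq X_4$, this covers all pairs except the two excluded ones.\\

\textbf{Type $E_8$.}
As in type $E_7$, the generic fibres over $X_7$ show that $X_{1,7} \sim X_{6,7} \succeq X_6$.
So $X_6$ is a base of the block of $\{1,6,7,8\}$. By \eqref{eq:table}, $X_2$ is a base of the
block of $\Delta$.
\end{proof}

Propositions \ref{prop:classical} and \ref{prop:exceptional} together prove Theorem
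\ref{thm:main}, and hence Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X_S$ and $X_{S'}$ be stably birational, of the same positive dimension. By Theorem
\ref{thm:A} we may assume that $\overline S \neq \overline{S'}$. That is impossible in type $G_2$.

In type ${}^1 E_6$ the block of $\{1,6\}$ gives the dimensions 16 and 24, and the block of
$\{2,4\}$ gives 21, 29 and 30. In the block of $\Delta$ all dimensions are at least
$\dim X_3 = 25$. So we may assume that $S$ is $\{4\}$ or $\{2,4\}$ and that
$\overline{S'} = \Delta$. Then $X_{S'}$ is stably birational to $X_2$, so it has a point over
$K(X_2)$. Hence $\mc G$ splits over $K(X_2)$. Now Lemma \ref{lem:chain} applies with
$R = \emptyset$, $\alpha = 4$, $\beta = 2$ and $a = 1$. It yields $X_4 \succeq X_2$, so
$X_S \succeq X_2$ in both cases. By Lemma \ref{lem:tower} also $X_{2,3} \succeq X_2$. Since
$\dim X_{2,3} = 29 \leq \dim X_S$, we get from \eqref{eq:base} that
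\[
X_S \succeq X_{2,3} \succeq X_3 .
\]
We saw above that $X_{S'} \succeq X_3$. Therefore $X_S \sim X_{S'}$.

In type ${}^2 E_6$ the varieties $X_2$, $X_{1,6}$, $X_4$, $X_{2,4}$ and $X_{1,2,6}$ have
dimensions 21, 24, 29, 30 and 30. The other nonempty sets lie in the block of $\Delta$, where all
dimensions are at least $\dim X_{3,5} = 31$. So we may assume that $S = \{2,4\}$ and
$S' = \{1,2,6\}$. Over $K(X_4)$ the variety $X_S$ has a point, and hence so does $X_{S'}$. The
only admissible set containing $S \cup S'$ is $\Delta$, so $\mc G$ is quasi-split over $K(X_4)$.

We claim that $\mc G$ is already quasi-split over $F = K(X_2)$ or that, in any case, the generic
fibres of $X_S$ and $X_{S'}$ over $X_2$ are birational. These fibres are the varieties $Y_3$ and
$Y_{1,5}$ of the Levi subgroup, which has type ${}^2 A_5$. Both have dimension 9. They have points
over the same extensions of $F$, because this holds for $X_S$ and $X_{S'}$. Let $A$ be the
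underlying algebra of degree 6 and let $E/F$ be its centre. Its Brauer class comes from a Tits
algebra of $\mc G$ \cite[\S 27]{KMRT}, because $\varpi_1$ restricts to the first fundamental
weight of the Levi subgroup. So it is killed by 3, and $\ind A$ divides 3. Thus $Y_3$ is rational
over $E$. Hence $Y_{1,5}$ has an $E$-point and $A$ is split.

It follows that $Y_{1,5}$ and $Y_3$ parametrize the totally isotropic subspaces of dimensions 1
and 3 in a hermitian space $(V,h)$ of dimension 6 over $E$. If $h$ is isotropic, both varieties
have an $F$-point, so both are rational. Suppose that $h$ is anisotropic. Then the
12-dimensional quadratic form $q(v) = h(v,v)$ over $F$ is anisotropic. Over the function field of
its quadric $h$ is isotropic. So $Y_3$ has a point there, and $h$ and $q$ become hyperbolic. An
anisotropic nondegenerate form that becomes hyperbolic over its own function field is similar to
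a Pfister form \cite[Corollary 23.4]{EKM}. This is impossible, as 12 is not a power of 2.
Thus both generic fibres are rational, and $X_S \sim X_2 \times \PP^9 \sim X_{S'}$.
\end{proof}

We end with the application to Levi subgroups. Let $W$ be the Weyl group of $\Delta$.

\begin{cor}\label{cor:levi}
Let $S,S' \subset \Delta$ be $\Gamma$-stable. Suppose that, over an algebraic closure of $K$, the
parabolic subgroups parametrized by $X_S$ and by $X_{S'}$ have conjugate Levi factors. Then $X_S$
and $X_{S'}$ are birational over $K$.
\end{cor}
\begin{proof}
The two varieties have the same dimension, so by Theorem \ref{thm:A} it suffices to show that
$\overline S = \overline{S'}$. Solleveld proved that geometrically conjugate standard Levi
$K$-subgroups of a reductive $K$-group have sets of simple roots that are associate under the
relative Weyl group \cite{Sol}. For the quasi-split inner form of $\mc G$ that group is
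$W^\Gamma$. So there is a $w \in W^\Gamma$ with $w (\Delta \setminus S') = \Delta \setminus S$.

Consider any group of type $(\Delta,\Gamma)$ over any field $F$, and suppose that it has a
parabolic $F$-subgroup $\mc P$ in $X_S$. Choose a Levi $F$-subgroup $\mc L \subset \mc P$ and a
maximal $F$-torus $\mc T \subset \mc L$. Over a separable closure of $F$, choose a Borel subgroup
between $\mc T$ and $\mc P$. Put $\mu = w \big( \sum_{\alpha \in S'} \varpi_\alpha^\vee \big)$.
This cocharacter of $\mc T$ is $\Gamma$-invariant and central in $\mc L$. As $\mc P$ is defined
over $F$, the Galois action on cocharacters differs from the action through $\Gamma$ by elements
of the Weyl group of $\mc L$. These fix $\mu$, so $\mu$ is defined over $F$. The parabolic
subgroup attached to $\mu$ is then an $F$-point of $X_{S'}$. Hence every admissible set that
contains $S$ also contains $S'$, and the converse follows by symmetry.
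\end{proof}

\end{document}
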